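# Complexiton resolution for integrable equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real solution of the Korteweg–de Vries equation with finitely many moving poles and rapid decay at infinity is shown to approach, as $t\to\pm\infty$, an explicit Wronskian solution made of solitons, negatons and complexitons. The poles converge, and away from them the convergence is uniform on the whole line. No smallness, analyticity or genericity is assumed. A corresponding theorem is proved for the Toda lattice equation with sign-changing data, continued through its blow-ups. The main tools are a conserved Hardy space norm of the Jost solutions and the compactness of a finite-dimensional Grassmannian.

## 1. INTRODUCTION

Solitons are important for two reasons: they are explicit, and they are what a general decaying solution leaves behind after a long time. Ma [1] classified the Wronskian solutions of the Korteweg–de Vries (KdV) equation and the Casoratian solutions of the Toda lattice equation by the Jordan blocks of a real matrix, and called those with non-real eigenvalues complexitons (see also [2,3,4]). These solutions are explicit. Do they also emerge from general initial data? We show that they do, once poles are allowed.

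A linear example explains why poles are needed. If $-\psi''+u\psi=\lambda\psi$, where $u$ is real and smooth and $\psi$ decays, then $(\lambda-\bar\lambda)\int|\psi|^2dx=0$, so $\lambda$ is real. For $u=2/x^2$ and $\lambda=k^2\ne0$, however, the solutions
$$\psi=\Bigl(1\pm\frac{i}{kx}\Bigr)e^{\pm ikx}$$
continue uniquely through $x=0$ without being square integrable there. For potentials with such poles the spectral problem still makes sense on the whole line, but its eigenvalues can be complex and multiple.

For regular data, the emergence of solitons and the behaviour of the radiation are classical [5,6,7,8]. For data with poles, Arkad'ev, Pogrebkov and Polivanov [9] introduced scattering data and used them to construct singular KdV solutions. Grinevich and Novikov [10] developed an indefinite spectral theory for singular finite-gap and multisoliton potentials, found a conservation law for the poles, and proposed extending the theory to all rapidly decreasing potentials with such singularities. Kodama and Ye [11] solved the finite sign-changing Toda lattice. We know of no earlier long-time theorem on the whole line for solutions that have both poles and radiation.

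**What is proved here?**

- Every rapidly decaying real KdV solution with poles is asymptotic to one of the solutions of [1], whose parameters are computed from the initial data (Theorem 2). Jordan blocks of any size and equal velocities are allowed, as are complexitons that stand still or travel inside the radiation.
- If the eigenvalues are simple and the velocities distinct, each pole ends up in exactly one complexiton or one singular soliton (Corollary 1).
- Rapidly decaying real Toda solutions with an even number of negative $a_n$ are asymptotic to explicit Casoratian solutions (Theorem 3).

Theorem 1, on the Cauchy problem, is preparatory and overlaps with [9,10]. Three devices are borrowed: the removal of eigenvalues by Darboux steps [12], the removal of poles by complex Darboux steps [10], and partial transmission coefficients, with left and right scattering relations used on different parts of the spectrum [7]. Steepest descent is not used.

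## 2. KORTEWEG–DE VRIES EQUATION

We take the KdV equation and its bilinear form as
$$u_t+u_{xxx}-6uu_x=0,\tag{1}$$
$$u=-2\partial_x^2\ln|\tau|,\qquad (D_xD_t+D_x^4)\tau\cdot\tau=0,\tag{2}$$
with the Lax pair
$$L\psi:=-\psi_{xx}+u\psi=k^2\psi,\qquad \psi_t=-4\psi_{xxx}+6u\psi_x+3u_x\psi.\tag{3}$$
Put $\theta=kx+4k^3t$. *Rapid decay* means decay faster than every power of $|x|$, together with all $x$-derivatives.

A *solution with poles* is a function $u$ given by a real solution $\tau\in C^\infty(\mathbb R^2)$ of (2) with two properties:

- the zeros of each $\tau(\cdot,t)$ have finite order;
- locally uniformly in $t$, these zeros are bounded and $u$ decays rapidly.

Let $\mathcal P_{\mathbb C}$ be the class of rapidly decaying complex potentials that are smooth except at finitely many real points $p$, near which
$$u=\frac{\mu(\mu+1)}{\xi^2}+r(x),\qquad r'(p)=r'''(p)=\dots=r^{(2\mu-1)}(p)=0.\tag{4}$$
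Here $\xi=x-p$, $\mu=\mu(p)$ is a positive integer, and $r$ is smooth. Let $\mathcal P$ be the subclass of real potentials.

**Scattering data.** By (4), the Frobenius series at $p$ contain no logarithm [13]. Truncating them and solving a Volterra equation for the remainder gives solutions $\xi^{\mu+1}h_1$ and $\xi^{-\mu}h_2$, with $h_1,h_2$ smooth and equal to $1$ at $p$. They are entire in $k^2$, and smooth in any parameter on which $r$ depends smoothly.

Solutions of $L\psi=k^2\psi$ are always understood to be locally of the form $\xi^{-M}\times(\text{smooth})$. They then continue uniquely through the poles, and the Wronskian $W(f,g)=fg'-f'g$ of two solutions is constant on $\mathbb R$.

The Jost solutions $f_\pm=e^{\pm ikx}m_\pm$, with $m_\pm\to1$ as $x\to\pm\infty$, are thus defined on the whole line. They are analytic for $\operatorname{Im}k>0$ and smooth up to the real axis. Put
$$w=W(f_-,f_+),\qquad T=2ik/w.$$
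For $u\in\mathcal P$ and real $k\ne0$, constancy of Wronskians gives the usual relations
$$Tf_-=\bar f_++Rf_+,\qquad Tf_+=\bar f_--\bar R\,(T/\bar T)f_-,\qquad |T|^2+|R|^2=1.\tag{5}$$

By Lemma 2 below, $w$ has finitely many zeros $k_j$ in $\operatorname{Im}k>0$. Let $N_j$ be their orders, let $N=\sum N_j$, and let $\mathcal R_j=\mathbb C[k]/(k-k_j)^{N_j}$ be the ring of jets at $k_j$. Since $w=0$ in $\mathcal R_j$ and neither Jost solution vanishes identically, there is a unit $\gamma_j\in\mathcal R_j$ with
$$f_-=\gamma_jf_+\quad\text{in }\mathcal R_j.$$
We call $R$ and $(k_j,N_j,\gamma_j)$ the scattering data. The triples are *symmetric*: their set is invariant under $k_j\mapsto-\bar k_j$, $\gamma_j(k)\mapsto\overline{\gamma_j(-\bar k)}$.

**Theorem 1.** *Each $u_0\in\mathcal P$ is the value at $t=0$ of exactly one solution with poles, and every solution with poles arises in this way. The times at which $\tau(\cdot,t)$ has a multiple zero form a discrete set. At all other times the number of poles is the same.*

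Fix a sign $\sigma=\pm1$. From the scattering data of $u_0$, define the velocities
$$s_j=4(\operatorname{Im}k_j)^2-12(\operatorname{Re}k_j)^2,$$
the jets
$$c_j^\sigma(k)=(-1)^N\gamma_j(k)\exp\Bigl(\frac{\sigma}{2\pi i}\int_{\mathbb R}\operatorname{sgn}(s_j+12\omega^2)\,\frac{\ln(1-|R(\omega)|^2)}{\omega-k}\,d\omega\Bigr),\tag{6}$$
and the $N\times N$ Wronskian solution
$$U^\sigma=-2\partial_x^2\ln|W(\phi^\sigma_{jl})|,\qquad \phi_{jl}^\sigma=\partial_k^l\bigl(e^{-i\theta}-c_j^\sigma e^{i\theta}\bigr)\Big|_{k=k_j},\quad 0\le l<N_j.\tag{7}$$
If $N=0$, then $U^\sigma=0$. By symmetry, the span of the $\phi^\sigma_{jl}$ has a real basis $\phi$. It satisfies $-\phi_{xx}=\Lambda\phi$ and $\phi_t=-4\phi_{xxx}$ with a real constant matrix $\Lambda$. So $U^\sigma$ is one of the solutions of [1], with the following constituents.

| Zeros of $w$ | Jordan block of $\Lambda$ | Constituent |
|---|---|---|
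| $k_j$ imaginary | eigenvalue $k_j^2<0$, size $N_j$ | soliton or negaton |
| a pair $k_j\ne-\bar k_j$ | eigenvalues $k_j^2,\bar k_j^2$, size $2N_j$ | complexiton |

**Theorem 2.** *Let $u$ be any solution with poles, and let $Z(t)$ and $Z^\sigma(t)$ be the sets of real poles of $u(\cdot,t)$ and $U^\sigma(\cdot,t)$. For every $\varepsilon>0$ the following hold.*

*(a) For all large $\sigma t$, each of the sets $Z(t)$ and $Z^\sigma(t)$ lies in the $\varepsilon$-neighbourhood of the other.*

*(b) For every $l\ge0$,*
$$\lim_{\sigma t\to\infty}\ \sup_{\operatorname{dist}(x,Z^\sigma(t))\ge\varepsilon}\bigl|\partial_x^l(u-U^\sigma)(x,t)\bigr|=0.$$

We use the following standard facts about smooth potentials.

- **(F1)** [12] For a complex Schwartz potential, the Volterra equations give $\partial_x^l(m_\pm-1)=O(1/k)$ and $w=2ik+O(1)$ as $k\to\infty$ in $\operatorname{Im}k\ge0$. A real Schwartz potential without eigenvalues is determined by $R$, and then $T=T_{\mathbb R}$, where
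$$T_E(k)=\exp\Bigl(\frac1{2\pi i}\int_E\frac{\ln(1-|R(\omega)|^2)}{\omega-k}\,d\omega\Bigr).$$
- **(F2)** [14] Real Schwartz data give a global Schwartz solution of (1), each of whose $x$-derivatives is bounded on $\mathbb R^2$. The functions $e^{\pm4ik^3t}f_\pm$ solve (3).
- **(F3)** [15] Let $v$ solve (1), and let $\phi_{jl}$, $0\le l<N_j$, be the $k$-derivatives at $k_j$ of analytic families of solutions of its Lax pair. Then $v-2\partial_x^2\ln W(\phi_{jl})$ solves (1) where $W\neq0$. The operator $P\psi=W(\phi_{jl},\psi)/W(\phi_{jl})$ intertwines the two Schrödinger operators.

**Darboux steps.** Let $\psi\ne0$ solve $L\psi=\kappa^2\psi$, where $u\in\mathcal P_{\mathbb C}$ and $\operatorname{Im}\kappa>0$, and put $q=\psi'/\psi$. Using the bases $f_\pm$, $f_\pm\int f_\pm^{-2}$ near $\pm\infty$, we see that $q$ tends rapidly to limits $q_\pm\in\{i\kappa,-i\kappa\}$.

**Lemma 1.** *The potential $\hat u=u-2q'$ lies in $\mathcal P_{\mathbb C}$, and*
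$$\hat f_\pm=\frac{f_\pm'-qf_\pm}{\pm ik-q_\pm},\qquad \hat w=\frac{(k^2-\kappa^2)\,w}{(ik-q_+)(-ik-q_-)}.\tag{8}$$
*At a pole where $\psi$ is unbounded, $\mu$ decreases by one.*

*Proof.* Suppose $\psi=\xi^{-\mu}h$ with $\mu\geq1$ and $h(p)\ne0$. The Frobenius recursion shows that $h$ has no odd term below $\xi^{2\mu+1}$. Hence $\hat u$ satisfies (4) with $\mu-1$.

Suppose $\psi=\xi^{\mu+1}h$ with $h(p)=1$, where $\mu=0$ covers ordinary zeros of $\psi$. The first possible odd term of $h$ is
$$\frac{r_{2\mu+1}}{4(\mu+1)(2\mu+3)}\,\xi^{2\mu+3},$$
where $r_{2\mu+1}$ is the Taylor coefficient of $r$. It contributes $-r_{2\mu+1}\xi^{2\mu+1}$ to $-2(\ln h)''$. Hence $\hat u$ satisfies (4) with $\mu+1$.

Finally, $\partial_x-q$ maps solutions to solutions and multiplies Wronskians by $k^2-\kappa^2$. This gives (8). ∎

Let $H^2$ be the Hardy space of the upper half-plane, with the norm of $L^2(\mathbb R)$.

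**Lemma 2.** *If $u\in\mathcal P$, then $w$ has finitely many zeros in $\operatorname{Im}k>0$. If it has none, then $u$ has no poles, $Tm_\pm(x,\cdot)-1\in H^2$, and for every $x$*
$$\|Tm_+-1\|^2+\|Tm_--1\|^2=2\int_{\mathbb R}(1-\operatorname{Re}T)\,dk<\infty.\tag{9}$$

*Proof.* Take a basis $\psi_1,\psi_2$ of solutions at $\kappa=i$. The solution $\psi_1+c\psi_2$ has no zero and is unbounded at each pole, unless $c\in\mathbb C$ lies in a finite set or on the curves traced by $-\psi_1/\psi_2$. Steps with such solutions therefore turn $u$ into a complex Schwartz potential. Undo them, using the reciprocal solutions. Then (F1) and (8) give $w=2ik+O(1)$, and $m_\pm=1+O(1/k)$ at every $x$ that is not a pole.

By (5), $|w|\ge2|k|$ on $\mathbb R$. Thus $w(0)\ne0$ or $w'(0)\ne0$. The zeros of $w$ can accumulate neither on $\mathbb R$ nor at infinity, so they are finite in number.

Suppose there are none in $\operatorname{Im}k>0$. Then $T$ is analytic there and continuous up to $\mathbb R$, so $Tm_\pm-1\in H^2$ whenever $x$ is not a pole. On $\mathbb R$, (5) gives
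$$|Tf_+|^2+|Tf_-|^2=2\operatorname{Re}(Tf_+f_-).\tag{10}$$
Therefore
$$|Tm_+-1|^2+|Tm_--1|^2=2\operatorname{Re}\bigl[T(m_+-1)(m_--1)\bigr]+2(1-\operatorname{Re}T).$$
The bracket is analytic and $O(k^{-2})$, so its integral vanishes. This proves (9) away from the poles.

If $p$ were a pole, then $|m_+(x,k)|\to\infty$ as $x\to p$ for every real $k\ne0$, because $f_+,\bar f_+$ is a basis. By Fatou's lemma, this contradicts (9). ∎

**Wronskian representation.** Let $v$ be a real Schwartz potential without eigenvalues, with Jost solutions $g_\pm$. Let $(k_j,N_j,c_j)$ be any finite symmetric set, with distinct $k_j$ in $\operatorname{Im}k>0$ and units $c_j\in\mathcal R_j$. Put
$$u=v-2\partial_x^2\ln|W(\phi_{jl})|,\qquad\phi_{jl}=\partial_k^l(g_--c_jg_+)\big|_{k=k_j},\quad 0\le l<N_j.\tag{11}$$
Write $\Pi=\prod(k-k_j)^{N_j}$ and $\Pi^*=\prod(k+k_j)^{N_j}$.

**Lemma 3.** *Formula (11) is a bijection from these data onto $\mathcal P$, and*
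$$w_u=w_v\,\Pi/\Pi^*,\qquad R_u=(-1)^NR_v\,\Pi^*/\Pi,\qquad\gamma_j=(-1)^Nc_j.\tag{12}$$
*In particular, $u\in\mathcal P$ is determined by its scattering data.*

*Proof.* The $\phi_{jl}$ form Jordan chains at distinct eigenvalues, so they are independent on every interval. Order them with $l$ increasing in each chain. Then $P$ factors into $N$ Darboux steps, and $W$ is the product of the solutions used in these steps. By symmetry, $W$ is real up to a constant factor. Lemma 1 gives $u\in\mathcal P$.

If a step at $k_j$ had $q_+=ik_j$, then (8) would give $Pg_+(\cdot,k_j)=0$. But the only eigenfunctions for $k_j^2$ in $\ker P$ are the multiples of $g_--c_jg_+$. Hence $q_+=-ik_j$. In the same way $q_-=ik_j$, because $c_j(k_j)\ne0$. Consequently
$$Pg_\pm=(\pm i)^N\Pi^*f_\pm.\tag{13}$$
Now (12) follows from (8), from applying $P$ to (5), and from $P\phi_{jl}=0$. Together with (F1), it proves injectivity.

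Conversely, let $u\in\mathcal P$. At a zero $\kappa$ of $w$, the solution $f_+(\cdot,\kappa)$ decays at both ends. By (8), the corresponding step multiplies $w$ by $(k+\kappa)/(k-\kappa)$. After $N$ steps we reach $v\in\mathcal P_{\mathbb C}$ such that $w_v$ has no zeros in $\operatorname{Im}k>0$.

The product $Q$ of these steps is monic of order $N$, and $Qf_\pm=(\pm i)^N\Pi g_\pm$. Its kernel is spanned by the functions $\partial_k^lf_+(\cdot,k_j)$, $l<N_j$, and is invariant under conjugation. So $Q$ and $v$ are real. By Lemma 2, $v$ has no poles.

Let $P$ be the product of the operators $\partial_x+q$ in the opposite order. Then $PQ=\prod(k_j^2-L)^{N_j}$, which gives (13). Hence $P$ annihilates the $\phi_{jl}$ with $c_j=(-1)^N\gamma_j$, and $P\psi=W(\phi_{jl},\psi)/W(\phi_{jl})$. Comparing the coefficients of $\partial_x^N$ in $L_uP=PL_v$ yields (11). ∎

**Motion of the poles.**

**Lemma 4.** *Let a real smooth $\tau$ solve the bilinear equation in (2), and let $\tau(\cdot,0)$ have a zero of finite order $d\ge2$ at $x=0$. For small $t\ne0$, the zeros of $\tau(\cdot,t)$ near $0$ are simple, and their number does not depend on $t$.*

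*Proof.* Normalize the coefficient of $x^d$ to be $1$. Let $\omega\ge3$ be the least number such that every Taylor monomial $x^it^j$ of $\tau$ has $i+\omega j\ge d$. Let $\tau_0$ be the sum of the terms with equality.

If $\omega>3$, then $\tau_0\ne x^d$. But the part of (2) of lowest weight is then $D_xD_t\tau_0\cdot\tau_0=0$. This says that $\partial_x\partial_t\ln\tau_0=0$, which forces $\tau_0=x^d$. So $\omega=3$, and $\tau_0$ solves the bilinear equation.

By homogeneity, a zero of order $e$ of $\tau_0(\cdot,\pm1)$ persists along a curve $x=p(t)$. The lowest term of the bilinear equation there is a nonzero multiple of $e(e-1)(x-p)^{2e-4}$. Hence $e=1$.

With $\varrho=|x|+|t|^{1/3}$, we have $\tau=\tau_0+O(\varrho^{d+1})$ and $\tau_x=\partial_x\tau_0+O(\varrho^d)$. Thus the zeros near the origin satisfy $|x|\le C|t|^{1/3}$, and
$$\epsilon^{-d}\tau(\epsilon y,\pm\epsilon^3)\to\tau_0(y,\pm1)\quad\text{in }C^1_{\rm loc}\text{ as }\epsilon\downarrow0.$$
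So they are simple and correspond bijectively to the real zeros of $\tau_0(\cdot,\operatorname{sgn}t)$. Finally, $\tau_0(-x,-t)=(-1)^d\tau_0(x,t)$. ∎

*Proof of Theorem 1.* Represent $u_0$ by (11), let $v$ evolve according to (F2), and put $G_\pm=e^{\pm4ik^3t}g_\pm$. Define
$$u=v-2\partial_x^2\ln|W(\phi_{jl})|,\qquad\phi_{jl}=\partial_k^l(G_--c_jG_+)\big|_{k=k_j}.\tag{14}$$
By Lemma 3, $u(\cdot,t)\in\mathcal P$ for all $t$, with scattering data
$$Re^{8ik^3t},\qquad(k_j,N_j,\gamma_je^{8ik^3t}).\tag{15}$$

As $x\to+\infty$, the functions $e^{i\theta}G_--1/T_v$ and $e^{i\theta}G_+$ decay rapidly, locally uniformly in $t$ and in $\operatorname{Im}k>0$. Hence $W\exp(i\sum N_j\theta(k_j))$ tends rapidly to a nonzero constant, a multiple of a confluent Vandermonde determinant. The end $-\infty$ is treated in the same way. This gives the required locally uniform decay and the bound on the zeros.

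Put $\tau=W\exp(-\frac12\int_x^\infty(y-x)v\,dy)$, multiplied by a constant to make it real. By (F3), the function
$$\frac{(D_xD_t+D_x^4)\tau\cdot\tau}{2\tau^2}=(\ln|\tau|)_{xt}-\tfrac12u_{xx}+\tfrac32u^2$$
has zero $x$-derivative. It is locally of the form $\xi^{-M}\times(\text{smooth})$, so it equals some $C(t)$ on the whole line. Integrate in $t$ and let $x\to+\infty$. The limit of $(\ln|\tau|)_x$ does not depend on $t$, so $C=0$. Thus (14) is a solution with poles.

Now let $u$ be any solution with poles. The last two assertions of the theorem follow from Lemma 4. On an interval of times at which all zeros are simple, $u=2\xi^{-2}+r(x,t)$ near each pole, with $\xi=x-p(t)$ and $p,r$ smooth. The coefficient of $\xi^{-2}$ in (1) gives $r_x(p(t),t)=0$. So $u(\cdot,t)\in\mathcal P$.

The functions $F_\pm=e^{\pm4ik^3t}f_\pm$ are $\xi^{-1}$ times smooth functions of $(x,t)$ near each pole. By (1), the defect
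$$\partial_tF_\pm+4\partial_x^3F_\pm-6u\partial_xF_\pm-3u_xF_\pm$$
solves $L\psi=k^2\psi$ in our sense. It is $o(|e^{\pm ikx}|)$ at $\pm\infty$, so it vanishes there, and hence everywhere. Thus $F_\pm$ solve (3), and the scattering data evolve by (15).

By Lemma 3, $u$ agrees on this interval with a solution of the form (14). The two such solutions belonging to adjacent intervals agree at the common endpoint, by continuity. By (15) and Lemma 3, they coincide. ∎

**The radiation.** Until the end of the proof of Theorem 2, the symbols $T,R,m_\pm$ refer to $v$, with $R$ taken at $t=0$. By (12), this does not change $|R|$. Consider a sequence $(x_\nu,t_\nu)$ with
$$\sigma t_\nu\to\infty,\qquad x_\nu/t_\nu\to s\in[-\infty,\infty],\tag{16}$$
and put
$$O=\{k\in\mathbb R:\sigma(s+12k^2)>0\},\qquad I=\{k\in\mathbb R:\sigma(s+12k^2)<0\}.$$

**Lemma 5.** *Locally uniformly in $y\in\mathbb R$ and in $\operatorname{Im}k>0$, with all $y$-derivatives,*
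$$m_+(x_\nu+y,t_\nu,k)\to\frac1{T_I(k)},\qquad m_-(x_\nu+y,t_\nu,k)\to\frac1{T_O(k)},\qquad v(x_\nu+y,t_\nu)\to0.$$

*Proof.* Let $A_\nu$, $B_\nu$ and $\theta_\nu$ be the values of $Tm_+$, $Tm_-$ and $\theta$ at $(x_\nu,t_\nu)$. Since $T$ is conserved, (9) bounds $A_\nu-1$ and $B_\nu-1$ in $H^2$. Let $A-1$ and $B-1$ be weak limits along any subsequence. Relations (5) read
$$\bar TB_\nu=\bar A_\nu+R\,(\bar T/T)\,e^{2i\theta_\nu}A_\nu,\qquad\bar TA_\nu=\bar B_\nu-\bar R\,e^{-2i\theta_\nu}B_\nu.\tag{17}$$

Let $\chi\in C_c^\infty(O\setminus\{0\})$. For large $\nu$ we have $\partial_k\theta_\nu\ge c|t_\nu|$ and $\partial_k^2\theta_\nu=O(|t_\nu|)$ on its support. One integration by parts gives
$$\Bigl|\int\chi\,e^{2i\theta_\nu+ik\eta}\,dk\Bigr|\le\frac C{|t_\nu|+\eta},\qquad\eta\ge0.$$
Now $A_\nu-1$ is the Fourier transform of a function that is bounded in $L^2(0,\infty)$. The Cauchy–Schwarz inequality therefore gives
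$$\int\chi\,e^{2i\theta_\nu}A_\nu\,dk=O(|t_\nu|^{-1/2}).$$
The same argument applies to $e^{-2i\theta_\nu}B_\nu$ on $I\setminus\{0\}$. The coefficients in (17) are smooth away from $0$, so
$$\bar TB=\bar A\ \text{ a.e. on }O,\qquad\bar TA=\bar B\ \text{ a.e. on }I.\tag{18}$$

We have $T=T_OT_I$, with $|T_I|=1$ on $O$ and $|T_O|=1$ on $I$. Both factors are outer. Also $T_E-1\in H^2$ for $E=O,I$, because $\ln|T|\in L^2$ and $|T_E-1|\le|\ln T_E|$.

Put $X=A/T_O$ and $Y=B/T_I$. Both parts of (18) become the single relation $Y=\bar X$ on $\mathbb R$. Hence
$$|X-1|=|Y-1|=\begin{cases}|A-T_O|&\text{on }I,\\ |B-T_I|&\text{on }O,\end{cases}$$
and this function is in $L^2$. By Smirnov's theorem [16], the quotient of an $H^2$ function by an outer function is in $H^2$ if its boundary values are in $L^2$. So $X-1$ and its conjugate $Y-1$ both lie in $H^2$, and $X=Y=1$.

Thus $A_\nu\to T_O$ and $B_\nu\to T_I$ locally uniformly in $\operatorname{Im}k>0$, along the full sequence. The same holds with $x_\nu+y$ in place of $x_\nu$.

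By (9), the $m_\pm$ are bounded in $(x,t)$, locally uniformly in $k$. The equations $m_\pm''\pm2ikm_\pm'=vm_\pm$ and (F2) then bound all their $x$-derivatives. So the convergence holds with all $y$-derivatives. Finally, $v=(m_+''+2ikm_+')/m_+\to0$. ∎

**Proof of Theorem 2.** It suffices to examine sequences satisfying (16), and we may pass to subsequences.

*Step 1: the two Wronskians have a common local limit.* By Lemma 5,
$$e_\pm^\nu(y,k):=\frac{G_\pm(x_\nu+y,t_\nu,k)}{G_\pm(x_\nu,t_\nu,k)}\to e^{\pm iky},$$
with all derivatives in $y$ and $k$. For $E\in\mathcal R_j$, consider the $N_j$-dimensional subspace
$$\Gamma(E)=\{(\ell,E\ell):\ell\in\mathcal R_j^*\}\subset\mathcal R_j^*\oplus\mathcal R_j^*.$$
Here $\mathcal R_j^*$ is the dual vector space and $(E\ell)(f)=\ell(Ef)$.

The span of the functions $\phi_{jl}(x_\nu+y,t_\nu)$ in (14) consists of the functions
$$\ell_-(e^\nu_-)-\ell_+(e^\nu_+),\qquad(\ell_-,\ell_+)\in\Gamma(E_\nu),\qquad E_\nu=c_je^{2i\theta_\nu}\,\frac{m_+}{m_-}(x_\nu,t_\nu,\cdot).$$
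The span of the $\phi^\sigma_{jl}(x_\nu+y,t_\nu)$ has the same description, with $e^{\pm iky}$ and $E'_\nu=c_j^\sigma e^{2i\theta_\nu}$. By Lemma 5, $E_\nu/E_\nu'$ tends to the unit
$$\eta_j=\frac{c_j\,T_O}{c_j^\sigma\,T_I}.$$

The Grassmannian is compact, so we may assume that $\Gamma(E'_\nu)\to\Gamma_j$. Then $\Gamma(E_\nu)\to\operatorname{diag}(1,\eta_j)\Gamma_j$. This limit is again $\Gamma_j$, for one of two reasons.

- If $s=s_j$, then $\eta_j=1$ by (6) and (12).
- If $s\ne s_j$, then $\operatorname{Im}\theta_\nu(k_j)=(x_\nu-s_jt_\nu)\operatorname{Im}k_j$ has modulus at least $c(|x_\nu|+|t_\nu|)$. So $e^{2i\theta_\nu}$ or its inverse tends to $0$ in $\mathcal R_j$. Hence $\Gamma_j$ is one of the two summands, and diagonal maps preserve these.

Choose bases of $\Gamma(E_\nu)$ and $\Gamma(E'_\nu)$ converging to the same basis of $\Gamma_j$. This changes the Wronskians in (14) and (7) by factors independent of $y$. The normalized Wronskians $W_\nu(y)$ and $W_\nu^\sigma(y)$ satisfy
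$$W_\nu\to W_\infty,\qquad W_\nu^\sigma\to W_\infty\qquad\text{in }C^\infty_{\rm loc}.\tag{19}$$
Here $W_\infty$ is the Wronskian of $N$ functions $\ell_-(e^{-iky})-\ell_+(e^{iky})$. These are independent exponential polynomials, since the numbers $\pm k_j$ are distinct. Thus $W_\infty$ is entire and not identically zero.

*Step 2: every real zero $y_0$ of $W_\infty$ is a limit of real zeros of $W_\nu$, and of real zeros of $W_\nu^\sigma$.* Suppose that, along a subsequence, $W_\nu$ has no zero on a closed interval $J$ centred at $y_0$. Shrink $J$ so that it contains no other zero of $W_\infty$. Fix $k$ in the open first quadrant, different from all $k_j$.

Let $\psi_\nu$ be the image of $e^\nu_+$ or $e^\nu_-$ under $P$. It solves a Schrödinger equation with a real smooth potential on $J$, so
$$|\operatorname{Im}k^2|\int_J|\psi_\nu|^2dy=\Bigl|\bigl[\operatorname{Im}(\psi_\nu'\bar\psi_\nu)\bigr]_{\partial J}\Bigr|.$$
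The right side is bounded by (19). By Fatou's lemma, both limit functions lie in $L^2(J)$.

On either side of $y_0$, these limits solve the Schrödinger equation with potential $-2(\ln W_\infty)''$. They are independent, because no nonzero combination of $e^{\pm iky}$ lies in the span of the $N$ limit functions of Step 1. But this potential is $2d/(y-y_0)^2$ plus an analytic function, with $d\ge1$. One indicial exponent is then at most $-1$, so some solution is not square integrable. This is a contradiction. The argument for $W_\nu^\sigma$ is the same.

*Step 3: conclusion.* If $x_\nu\in Z(t_\nu)$, then $W_\infty(0)=0$, and Step 2 gives $\operatorname{dist}(x_\nu,Z^\sigma(t_\nu))\to0$. The two sets can be interchanged, and (a) follows.

If $\operatorname{dist}(x_\nu,Z^\sigma(t_\nu))\ge\varepsilon$, then Step 2 gives $W_\infty(0)\ne0$. By (19) and Lemma 5, $\partial_x^l(u-U^\sigma)(x_\nu,t_\nu)\to0$. This proves (b). ∎

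**Simple eigenvalues.** Assume that all $N_j=1$, and that the velocities $s_j$ with $\operatorname{Re}k_j\ge0$ are distinct. For these $j$, write $k_j=\delta_j+i\Delta_j$ and put
$$C_j=c_j^\sigma(k_j)\prod_{l:\,s_l\ne s_j}\Bigl(\frac{k_l+k_j}{k_l-k_j}\Bigr)^{\sigma\operatorname{sgn}(s_j-s_l)},\qquad\zeta_j=k_jx+4k_j^3t+\frac{\ln C_j}{2i}.$$
The product runs over the zeros $k_l$ on both sides of the imaginary axis and on it. If $\delta_j=0$, then $C_j$ is real. Define
$$u_j=\begin{cases}-2\Delta_j^2\operatorname{sech}^2(\operatorname{Im}\zeta_j),&\delta_j=0,\ C_j<0\quad\text{(soliton)},\\[1mm] 2\Delta_j^2\operatorname{csch}^2(\operatorname{Im}\zeta_j),&\delta_j=0,\ C_j>0\quad\text{(singular soliton)},\\[1mm] -2\partial_x^2\ln\bigl|\delta_j\sinh(2\operatorname{Im}\zeta_j)-\Delta_j\sin(2\operatorname{Re}\zeta_j)\bigr|,&\delta_j>0\quad\text{(1-complexiton)}.\end{cases}$$

**Corollary 1.** *Under these assumptions, Theorem 2 holds with $\sum_ju_j$ in place of $U^\sigma$. Outside a discrete set of times, the number of poles of $u$ equals the number of complexitons plus the number of singular solitons.*

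*Proof.* If $|x_\nu-s_jt_\nu|\to\infty$ for all $j$, then $W_\infty$ is a pure exponential and every $u_j$ tends to $0$ near $x_\nu$.

Suppose instead that $x_\nu-s_jt_\nu$ is bounded. Each $k_l$ with $s_l\ne s_j$ then contributes the function $e^{\mp ik_ly}$ to $W_\infty$, where $\pm1=\sigma\operatorname{sgn}(s_j-s_l)$. Removing it from the Wronskian amounts, up to an exponential factor, to applying $\partial_y\pm ik_l$ to the other entries. This replaces $c_j^\sigma$ by $C_j$. What remains is $\sin\zeta_j$ if $\delta_j=0$, and otherwise
$$W(\sin\zeta_j,\sin\bar\zeta_j)=i\bigl[\delta_j\sinh(2\operatorname{Im}\zeta_j)-\Delta_j\sin(2\operatorname{Re}\zeta_j)\bigr].$$
Steps 2 and 3 now give the first assertion.

The bracket has $x$-derivative $2\delta_j\Delta_j[\cosh(2\operatorname{Im}\zeta_j)-\cos(2\operatorname{Re}\zeta_j)]\ge0$, so it has exactly one real zero. This zero is multiple only when $\zeta_j\in\pi\mathbb Z$. That happens on an arithmetic progression of times, because $\operatorname{Re}\zeta_j$ changes at the rate $-8\delta_j|k_j|^2$ along the line $\operatorname{Im}\zeta_j=0$.

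Let $\sigma t_\nu\to\infty$, keeping a fixed distance from these progressions and avoiding the discrete set of Theorem 1. All real zeros of all local limits are then simple. By (19), for large $\nu$ there is exactly one pole of $u$ for each singular $u_j$, and there are no others. Theorem 1 extends the count to all times outside the discrete set. ∎

At the exceptional times the bracket has a triple zero. The pole of the 1-complexiton is then $6/\xi^2$; it does not disappear, contrary to a remark in [1]. Step 2 is what makes Theorem 2 uniform through such times.

## 3. TODA LATTICE EQUATION

We now turn to
$$\dot a_n=a_n(b_{n-1}-b_n),\qquad\dot b_n=a_n-a_{n+1},\tag{20}$$
with the Lax pair
$$L\psi(n):=\psi(n+1)+b_n\psi(n)+a_n\psi(n-1)=(z+z^{-1})\psi(n),\qquad\dot\psi(n)=a_n\psi(n-1).\tag{21}$$
The initial data are real, and $a_n-1$ and $b_n$ decay faster than every power of $|n|$. We assume that
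$$H:=\prod_{n\in\mathbb Z}a_n>0.\tag{22}$$
In other words, no $a_n$ vanishes and an even number of them are negative. Equation (20) has a local bounded solution, analytic in $t$, which retains these properties. It may blow up in finite time. If all $a_n>0$, it is global [17].

**Scattering data.** Let $f_\pm\sim z^{\pm n}$ as $n\to\pm\infty$ be the Jost solutions, $0<|z|\le1$. The functions $F_\pm=e^{tz^{\mp1}}f_\pm$ solve (21). Put $H_n=\prod_{m\le n}a_m$ and
$$w=\frac{f_-(n)f_+(n+1)-f_-(n+1)f_+(n)}{H_n},\qquad T=\frac{z-z^{-1}}{\sqrt H\,w}.$$
Neither $w$ nor $T$ depends on $n$ or $t$.

The functions $z^{-n}f_+$, $z^nf_-$ and $zw$ are analytic in the unit disc and smooth up to the circle. By (21), their values at $z=0$ are $H_n/H$, $1$ and $-1/H$. Because of (22), relations (5) and (10) hold on the circle for $z\neq\pm1$, with $\sqrt Hf_+$ in place of $f_+$. This defines $R$.

In particular, $\sqrt H|w|\ge|z-z^{-1}|$ on the circle. As in Lemma 2, $w$ has finitely many zeros $z_j$ in $0<|z|<1$. Let $N_j$ be their orders and $N=\sum N_j$. At $t=0$ we have $f_-=\gamma_jf_+$ modulo $(z-z_j)^{N_j}$, with a unit $\gamma_j$.

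**The Casoratian solution.** Put
$$s_j=\frac{\operatorname{Re}(z_j-z_j^{-1})}{2\ln|z_j|},\qquad\epsilon_0=\operatorname{sgn}\prod_j(-z_j)^{N_j},$$
$$c_j^\sigma(z)=\frac{\epsilon_0\gamma_j(z)}{\sqrt H\,z^N}\exp\Bigl(\frac\sigma{4\pi}\int_{-\pi}^\pi\operatorname{sgn}(s_j-\cos\omega)\ln\bigl(1-|R(e^{i\omega})|^2\bigr)\frac{e^{i\omega}+z}{e^{i\omega}-z}\,d\omega\Bigr).\tag{23}$$
Write $\operatorname{Cas}_n$ for the Casorati determinant on the sites $n,\dots,n+N-1$, and let
$$\tau_n^\sigma=\operatorname{Cas}_n(\phi_{jl}^\sigma),\qquad\phi^\sigma_{jl}=\partial_z^l\bigl(z^{-n}e^{tz}-c_j^\sigma z^ne^{t/z}\bigr)\Big|_{z=z_j},\quad0\le l<N_j,$$
$$a_n^\sigma=\frac{\tau^\sigma_{n+1}\tau^\sigma_{n-1}}{(\tau^\sigma_n)^2},\qquad b_n^\sigma=\frac d{dt}\ln\frac{\tau_n^\sigma}{\tau^\sigma_{n+1}}.$$
This is a Casoratian solution of [1], with $\delta=-1$ there. Real $z_j$ give solitons and negatons, and conjugate pairs give complexitons.

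Let $\Omega_\varepsilon^\sigma$ be the set of $(n,t)\in\mathbb Z\times\mathbb R$ such that the entire function $\tau_n^\sigma\tau_{n+1}^\sigma$ has no complex zero within distance $\varepsilon$ of $t$.

**Theorem 3.** *Under (22), the solution of (20) continues meromorphically to all real $t$. For every $\varepsilon>0$,*
$$|a_n-a_n^\sigma|+|b_n-b_n^\sigma|\to0\qquad\text{as }\sigma t\to\infty,\ \text{uniformly for }(n,t)\in\Omega^\sigma_\varepsilon.$$
*For each $n$, the times omitted by $\Omega^\sigma_\varepsilon$ have measure at most $C\varepsilon$ in every unit interval. The constant $C$ depends neither on $n$ nor on the interval.*

*Proof. Step 1: removal of the eigenvalues.* Let $S$ be the shift $\psi(n)\mapsto\psi(n+1)$, and let $\psi=F_+(\cdot,t,z_j)$. This function is proportional to both Jost solutions, so it has no zeros for large $|n|$, locally uniformly in $t$. No $\psi(n)$ vanishes on a time interval, since (21) would then give $\psi(n-1)=0$ and $\psi\equiv0$. So $\psi$ has no zeros at all on some time interval.

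On this interval put $q_n=\psi(n+1)/\psi(n)$. Then
$$L-z_j-z_j^{-1}=\Bigl(1-\frac{a_n}{q_{n-1}}S^{-1}\Bigr)(S-q_n).$$
Interchanging the factors gives a new, possibly complex, solution of (20) [15], with $\hat a_n=a_nq_n/q_{n-1}$. It decays rapidly, because $q_n\to z_j^{\pm1}$ rapidly as $n\to\pm\infty$. Direct calculation gives
$$\hat f_\pm=\frac{(S-q_n)f_\pm}{z^{\pm1}-z_j^{\pm1}},\qquad\hat H=z_j^2H,\qquad\hat w=-\frac{1-zz_j}{z_j(z-z_j)}\,w.$$

After $N$ steps we obtain, on some time interval $J$, a solution $(a^0,b^0)$ without eigenvalues. It is real, because the kernel of the composite operator is spanned by the $\partial_z^lf_+(\cdot,z_j)$ and is invariant under conjugation. Moreover $H^0=H\prod z_j^{2N_j}>0$, and $|T|$ is unchanged on the circle.

Let $g_\pm$ be the Jost solutions of $(a^0,b^0)$, and let $T$ now be its transmission coefficient. The function $T\sqrt{H^0}g_+g_-$ is analytic in the disc, is continuous up to the circle, and equals $H_n^0$ at $z=0$. The mean value of (10) gives
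$$H_n^0=\frac1{4\pi}\int_{-\pi}^\pi|T|^2\bigl(H^0|g_+(n)|^2+|g_-(n)|^2\bigr)\,d\omega>0.\tag{24}$$
So all $a_n^0>0$, and $(a^0,b^0)$ extends analytically to all real $t$.

*Step 2: the Casoratian representation.* Let $P$ be the product of the factors $1-(a_n/q_{n-1})S^{-1}$, ordered so as to lead back from $(a^0,b^0)$ to $(a,b)$. With $G_\pm=e^{tz^{\mp1}}g_\pm$, we have
$$PG_\pm=\prod_l\bigl(1-(zz_l)^{\mp1}\bigr)^{N_l}F_\pm.$$
Hence $\ker P$ is spanned by
$$\phi_{jl}=\partial_z^l(G_--c_jG_+)\big|_{z=z_j},\qquad c_j=\gamma_j\prod_i(-zz_i)^{N_i}.$$
The operator $S^NP$ is monic of order $N$, with a nonvanishing last coefficient. It is therefore the Darboux–Crum operator of these functions, and $K_n=\operatorname{Cas}_{n-N}(\phi_{jl})$ does not vanish on $J$. The Darboux–Crum formulas [15] give
$$a_n=a^0_{n-N}\frac{K_{n+1}K_{n-1}}{K_n^2},\qquad b_n=b^0_{n-N}+\frac d{dt}\ln\frac{K_n}{K_{n+1}}.\tag{25}$$
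The right sides are meromorphic along the real $t$-axis. This is the required continuation.

*Step 3: the radiation.* Put
$$m_+=z^{-n}g_+\sqrt{H^0/H_n^0},\qquad m_-=z^ng_-/\sqrt{H_n^0}.$$
By (24), the functions $Tm_\pm$ are bounded in the Hardy space of the disc, uniformly in $(n,t)$. They satisfy (17) with $z=e^{i\omega}$ and $\theta=n\omega-t\sin\omega$.

Let $\sigma t_\nu\to\infty$ and $n_\nu/t_\nu\to s\in[-\infty,\infty]$. Let $O$ and $I$ be the sets where $\sigma(s-\cos\omega)$ is positive and negative, respectively. Apart from possible factors $1\pm z$, the function $T$ has no zeros in the closed disc, so it is outer. Write $T=T_OT_I$, where $T_E$ is outer, $T_E(0)>0$, and $|T_E|$ equals $|T|$ on $E$ and $1$ elsewhere on the circle.

The proof of Lemma 5 applies, with Fourier series and with test functions supported away from $z=\pm1$. For any weak limits $A$ and $B$ of $Tm_+$ and $Tm_-$, it shows that $X=A/T_O$ and $Y=B/T_I=\bar X$ both lie in the Hardy space. So they are constant. At $z=0$ we have $m_\pm>0$ and $Tm_+m_-=1$, whence $X=Y=1$.

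Thus $m_+\to1/T_I$ and $m_-\to1/T_O$ at $(n_\nu+y,t_\nu)$, for every fixed integer $y$. Taking $z=0$ shows that $H^0_{n_\nu+y}\to T_O(0)^2$. Consequently
$$a^0_{n_\nu+y}\to1,\qquad\frac{G_\pm(n_\nu+y)}{G_\pm(n_\nu)}\to z^{\pm y},$$
and (21) gives $b^0_{n_\nu+y}\to0$.

*Step 4: the local limit.* Repeat Step 1 of the proof of Theorem 2 with
$$E_\nu=c_j\,\frac{G_+}{G_-}(n_\nu-N,t_\nu),\qquad E'_\nu=c_j^\sigma z^{2n_\nu}e^{t_\nu(1/z-z)}.$$
Their ratio tends to the unit
$$\frac{c_j\,z^{-2N}\,T_O}{\sqrt{H^0}\,c_j^\sigma\,T_I}.$$
By (23), this equals $1$ if $s=s_j$. If $s\ne s_j$, then $E_\nu'$ or its inverse tends to $0$. So the two subspaces have a common limit along a subsequence.

The normalized functions $\tau^\sigma_{n_\nu+y}(t_\nu+t')$ converge, locally uniformly in $t'\in\mathbb C$, to the Casoratian $K_\infty(y,t')$ of $N$ functions
$$\ell_-(z^{-y}e^{t'z})-\ell_+(z^ye^{t'/z}).$$
On these functions, $\partial_{t'}$ acts as $S^{-1}$. Hence $K_\infty(y,\cdot)$ is, up to sign, the Wronskian of $N$ independent exponential polynomials in $t'$. It is not identically zero for any $y$.

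By Step 3 and the time equation in (21), the normalized values of $K_{n_\nu+y}(t_\nu)$ and $\dot K_{n_\nu+y}(t_\nu)$ tend to $K_\infty(y,0)$ and $\partial_{t'}K_\infty(y,0)$. If $(n_\nu,t_\nu)\in\Omega_\varepsilon^\sigma$, Hurwitz's theorem gives $K_\infty(0,0)K_\infty(1,0)\ne0$. Then (25) proves the asserted convergence.

Finally, the compactness argument for $\tau^\sigma$ alone applies to every sequence $(n_\nu,t_\nu)$. By Hurwitz's theorem, the number of zeros of $\tau_n^\sigma$ in a unit disc with real centre is therefore uniformly bounded. This gives the last assertion. ∎

## 4. CONCLUDING REMARKS

The two theorems correspond as follows.

| | KdV equation | Toda lattice equation |
|---|---|---|
| Eigenvalue | $k^2$, $\operatorname{Im}k>0$ | $z+z^{-1}$, $0<\lvert z\rvert<1$ |
| Continuous spectrum | $[0,\infty)$ | $[-2,2]$ |
| Source of complex eigenvalues | poles of $u$ | negative $a_n$ |
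| Velocity of the radiation | $-12\omega^2$ | $\cos\omega$ |

By Lemma 3, every symmetric configuration of eigenvalues, multiplicities and jets occurs, together with any solitonless Schwartz radiation. When $R=0$, we have $u=U^{+1}=U^{-1}$, so no member of the family (7) can be left out of Theorem 2. Complexitons also survive perturbation. By Hurwitz's theorem, a zero of $w$ off the imaginary axis persists under small real perturbations of $u_0$ supported in a fixed compact set away from the poles.

A KdV soliton always outruns the radiation. A complexiton with $\Delta_j^2<3\delta_j^2$ moves to the left and stays inside the radiation zone for all time. Formula (6) shows that the frequencies on the two sides of $|\omega|=\sqrt{-s_j/12}$ then enter its phase with opposite signs.

The compactness argument gives no rate of convergence. Positons and rational solutions decay only algebraically and lie outside the classes treated here. Toda data with an odd number of negative $a_n$ are also not covered, since the unitarity relation in (5) fails for them.
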